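\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{cite}
\usepackage{braket}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}

\title{The Entropy Range of Quantum Codes Beyond MDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $[[n,k,d]]$ quantum code stores $k$ source qudits in $n$ coded qudits and tolerates any $d-1$ erasures. For maximum-distance-separable codes, where $k=n-2(d-1)$, the parameters are known to fix the entropy of every sub-system of the reference system and the coded qudits. We remove this assumption. For every $k\le n-2(d-1)$ and every sub-system, we find the smallest and the largest possible entropy in closed form. The bounds hold for all encoders and alphabets, and they are attained exactly over suitable large alphabets. The minimum depends on the size of the sub-system through its quotient and remainder upon division by $n-2(d-1)$.
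\end{abstract}

\newpage
\allowdisplaybreaks
\section{Introduction}

An $[[n,k,d]]_q$ quantum code is a quantum channel from a message $Q_0$ of dimension $q^k$ to $n$ coded qudits $Q_1,\cdots,Q_n$, each of dimension $q$, whose input can be restored perfectly after any $d-1$ coded qudits are erased. Thus $d\geq 2$ is a lower bound on the minimum distance. The encoder need not be an isometry, and $k>0$ need not be an integer. Set
\begin{equation}
t\triangleq d-1,\qquad m\triangleq n-2t,\qquad s\triangleq m-k.
\end{equation}
The quantum Singleton bound \cite{Knill_Laflamme,Rains,Cerf_Cleve,Grassl_Huber_Winter} says that the defect $s$ is non-negative. Codes with $s=0$ are called maximum-distance-separable (MDS).

\vspace{0.1in}
Let the reference system $R$ be maximally entangled with $Q_0$, and consider the state of $RQ_1\cdots Q_n$ after encoding. Entropies are taken to base $q$, so $H(R)=k$. For $\cI\subset[n]\triangleq\{1,\cdots,n\}$, write $Q_\cI=(Q_i)_{i\in\cI}$ and $\cI^c=[n]\setminus\cI$. Sun \cite{Sun} showed that when $s=0$, each of $H(Q_\cI)$ and $H(R,Q_\cI)$ can take only one value. We determine which values they can take for arbitrary $s$.

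The answer is given by three functions (see Fig.~\ref{fig}). Let $x^+=\max(x,0)$. For $1\le j\le t+m$, write $j=\ell m+r$ with integers $\ell\ge0$ and $0\le r<m$, and define
\begin{equation}
L(j)\triangleq \ell k+r\Big(1-\frac{s}{\sigma}\Big)^{+},\qquad \sigma\triangleq\min\Big(\frac{j}{\ell+1},\,\frac{t}{\ell}\Big), \label{L}
\end{equation}
where $t/0=\infty$. Set $L(0)\triangleq0$, and $L(j)\triangleq k+L(n-j)$ for $t+m<j\le n$. Also define
\begin{align}
U(j)&\triangleq j-\frac{2k}{m}(j-t-m)^+,\\
U_R(j)&\triangleq\begin{cases} k+j-2(j-t-s)^+, & j\le t+m,\\ U(j)-k, & j>t+m.\end{cases}
\end{align}

\begin{figure}[h]
\centering
\begin{tikzpicture}[x=0.41cm,y=0.38cm]
\begin{scope}
\filldraw[fill=black!12,thick] (0,0)--(1,0)--(3,2)--(4,2.5)--(5,3.2)--(6,4)--(7,4.5)--(8,4)--(10,2)--(11,2)--(11,5.667)--(7,7)--cycle;
\draw[->,thick] (0,0)--(12.3,0) node[above]{$|\cI|$};
\draw[->,thick] (0,0)--(0,8.3) node[right]{$H(Q_\cI)$};
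\foreach \x in {0,4,7,11} \node[below] at (\x,0) {\small $\x$};
\foreach \y in {2,4,7} \node[left] at (0,\y) {\small $\y$};
\node at (5.5,-2.2) {\small $(a)$};
\end{scope}
\begin{scope}[shift={(15.5,0)}]
\filldraw[fill=black!12,thick] (0,2)--(1,2)--(3,4)--(4,4.5)--(5,4)--(6,3.2)--(7,2.5)--(8,2)--(10,0)--(11,0)--(11,3.667)--(7,5)--(5,7)--cycle;
\draw[->,thick] (0,0)--(12.3,0) node[above]{$|\cI|$};
\draw[->,thick] (0,0)--(0,8.3) node[right]{$H(R,Q_\cI)$};
\foreach \x in {0,4,7,11} \node[below] at (\x,0) {\small $\x$};
\foreach \y in {2,4,7} \node[left] at (0,\y) {\small $\y$};
\node at (5.5,-2.2) {\small $(b)$};
\end{scope}
\end{tikzpicture}
\caption{The range of $(a)$ $H(Q_\cI)$ and $(b)$ $H(R,Q_\cI)$ over all $[[11,2,5]]$ quantum codes ($t=4$, $m=3$, $s=1$). Values at integer $|\cI|$ are joined by straight lines.}\label{fig}
\end{figure}

\begin{theorem}\label{thm}
Let $d\ge2$, $0<k\le n-2(d-1)$, $\cI\subset[n]$ and $j=|\cI|$.
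\begin{enumerate}
\item[(a)] For every $q$, every $[[n,k,d]]_q$ quantum code satisfies
\begin{align}
L(j)&\le H(Q_\cI)\le U(j), \label{rangeQ}\\
L(n-j)&\le H(R,Q_\cI)\le U_R(j). \label{rangeR}
\end{align}
\item[(b)] All four bounds are tight. Let $k$ be rational, let $\cQ$ be $Q_\cI$ or $RQ_\cI$, and let $v$ be any rational number in the corresponding interval, end points included. Then there is an integer $\kappa$ such that, for every sufficiently large prime $p$, some $[[n,k,d]]_{p^\kappa}$ quantum code has $H(\cQ)=v$.
\item[(c)] If only isometric encoders are allowed, then (a) and (b) hold with the same lower bounds and with the upper bound $\min(|\cQ|,k+n-|\cQ|)$, where $|Q_\cI|=j$ and $|RQ_\cI|=k+j$.
\end{enumerate}
\end{theorem}

The theorem treats one sub-system at a time, and different sub-systems may need different extremal codes. For a fixed small $q$ the bounds are valid but need not be attained.

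\subsection{Related Work}
For comparison with earlier results, we spell out (\ref{L}). When $1\le j\le t+m$, the smallest entropy of $j$ given coded qudits is
\begin{align}
&j-\Big(\ell+\frac{r}{\sigma}\Big)s, &&\mbox{when } s\le\sigma, \label{near}\\
&\ell k, &&\mbox{when } s\ge\sigma. \label{far}
\end{align}
At $s=0$, both intervals in Theorem \ref{thm} shrink to the point $\min(|\cQ|,k+n-|\cQ|)$. This is the theorem of \cite{Sun}, which extends the purity of quantum MDS codes \cite{Rains,Huber_Grassl}. For $s>0$, (\ref{near}) gives the exact rate at which an entropy can fall below its MDS value. In particular, the parameters determine all entropies only in the MDS case.

For $s>0$, the closest result that we know is the entropic Singleton bound of \cite{Huber_Grassl} and \cite[Theorem 1]{Grassl_Huber_Winter}, recently used in \cite{Venkatesh}. It states that, for an isometric encoder, the \emph{average} of $H(Q_\cI)$ over all sets of size $t$ is at least $kt/m$. Earlier entropic bounds concern the average share of a ramp secret sharing scheme \cite{Ogawa} and a sum over a partition \cite{Kim}. For an individual set, the standard proof of the Singleton bound \cite{Cerf_Cleve,Nielsen_Chuang} gives $H(Q_\cI)\ge k$ when $|\cI|=m$. Theorem \ref{thm} shows that, for $s>0$ and $j\le t+m$, the bound $kj/m$ holds for every individual set of size $j$ if and only if $m$ divides $j$, and it supplies the optimal bound in all other cases. For example, four coded qudits of an $[[11,2,5]]$ code have entropy at least $8/3$ on average, while the minimum for four given coded qudits is $5/2$. The geometric entanglement of codes \cite{Bravyi} and the purity of codes with unequal local dimensions \cite{Gonzalez_Ball} are related but different questions.

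Several of our tools are borrowed. Inequality (\ref{window}) below is the usual entropic Singleton argument, and averaging over subsets is used as in \cite{Pippenger,Grassl_Huber_Winter}. The codes that attain the lower bounds are CSS codes \cite{Calderbank_Shor,Steane}, obtained from classical linear secret sharing as in \cite{Matsumoto,Sun_Jafar}. For $n=6$ and $d=j=3$, our basic code is essentially the wheel code of \cite{Sun_Jafar} with its hub encoded once more. The new ingredients are the comparison of $\cI$ with its complement, which yields the remainder term in (\ref{L}), and the general staggered construction that meets it.

\section{Proof of Theorem \ref{thm}}
This section proves part (a). The constructions for parts (b) and (c) are in the Appendix. We use strong subadditivity and its standard consequences, weak monotonicity and the Araki--Lieb inequality \cite{Nielsen_Chuang,Pippenger}.

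The message is recoverable from $Q_{\cT}$ if and only if $I(R;Q_\cT)=2k$ \cite{Schumacher_Nielsen}. Weak monotonicity gives $I(R;Q_\cS)+I(R;Q_{\cS^c})\le 2k$. Hence
\begin{equation}
I(R;Q_{\cS^c})=2k,\qquad I(R;Q_\cS)=0,\qquad\mbox{whenever } |\cS|\le t. \label{dec}
\end{equation}

\vspace{0.1in}
First, we prove the upper bounds. Suppose $j\le t+m$. The dimension bound gives $H(Q_\cI)\le j$. Choose $\cT\supset\cI$ with $|\cT|=t+m$. Then
\begin{equation}
I(R;Q_\cI)=2k-I(R;Q_{\cT\setminus\cI}\mid Q_\cI)\ge 2k-2(t+m-j)=2(j-t-s).
\end{equation}
Since also $I(R;Q_\cI)\ge0$, we get $H(R,Q_\cI)=k+H(Q_\cI)-I(R;Q_\cI)\le U_R(j)$.

Suppose $j>t+m$. Let $h(x)$ and $F(x)$ be the averages of $H(Q_\cX)$ and $H(R,Q_\cX)$ over all $\cX\subset\cI$ of size $x$. By (\ref{dec}), $F(t)=h(t)+k$ and $F(t+m)=h(t+m)-k$. Thus $F(t+m)\le t+m-k$ and $F(t+m)-F(t)\le m-2k$. Strong subadditivity makes $F$ concave, so
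\begin{equation}
H(R,Q_\cI)=F(j)\le t+m-k+(j-t-m)\frac{m-2k}{m}=U(j)-k.
\end{equation}
By (\ref{dec}), $H(Q_\cI)=H(R,Q_\cI)+k\le U(j)$.

\vspace{0.1in}
Second, we turn the lower bounds into a problem about convex sequences. For $\cQ\subset\{R,Q_1,\cdots,Q_n\}$ with complement $\cQ^c$, define
\begin{equation}
G(\cQ)\triangleq\tfrac12 I(\cQ;\cQ^c)=\tfrac12\big[H(\cQ)+H(\cQ^c)-H(R,Q_{[n]})\big].
\end{equation}
The function $G$ is submodular by strong subadditivity. It satisfies $G(\emptyset)=0$ and $G(\cQ)=G(\cQ^c)$, and $G(\cQ)\le H(\cQ)$ by the Araki--Lieb inequality. For $|\cS|\le t$, (\ref{dec}) gives
\begin{equation}
G(Q_{\cS^c})-G(Q_\cS)=\tfrac12\big[I(R;Q_{\cS^c})-I(R;Q_\cS)\big]=k. \label{Gdec}
\end{equation}
It therefore suffices to prove
\begin{equation}
G(Q_\cI)\ge L(j),\qquad 1\le j\le t+m. \label{goal}
\end{equation}
Indeed, (\ref{Gdec}) then extends (\ref{goal}) to all $j$, and we have $H(Q_\cI)\ge G(Q_\cI)$ and $H(R,Q_\cI)\ge G(Q_{\cI^c})$.

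Define $D(\cX)\triangleq|\cX|-G(Q_\cX)$ for $\cX\subset[n]$. This function is supermodular with $D(\emptyset)=0$, hence superadditive on disjoint sets. It is non-decreasing, because adding $Q_i$ raises $G$ by at most $G(Q_i)\le1$. From (\ref{Gdec}),
\begin{equation}
D(\cS^c)-D(\cS)\le s,\qquad |\cS|=t. \label{Ddec}
\end{equation}
Let $\cA,\cB,\cC\subset[n]$ be disjoint, with $|\cA|,|\cB|\le t$ and $|\cC|=m$. Then
\begin{equation}
D(\cA\cup\cC)-D(\cA)+D(\cB\cup\cC)-D(\cB)\le2s. \label{window}
\end{equation}
To see this, enlarge $\cA$ and $\cB$ to size $t$ so that the three sets partition $[n]$. By supermodularity the left side does not decrease, and it becomes the sum of (\ref{Ddec}) for $\cS=\cA$ and for $\cS=\cB$.

For $\cZ\subset[n]$ with $|\cZ|=N$, let $D_\cZ(x)$ be the average of $D$ over the subsets of $\cZ$ of size $x$. The sequence $D_\cZ(0),\cdots,D_\cZ(N)$ starts at $0$ and is non-decreasing and convex. Write $D_\cZ(a,b]\triangleq D_\cZ(b)-D_\cZ(a)$, and call $D_\cZ(a,b]/(b-a)$ the \emph{slope} on $(a,b]$. Slopes are non-negative, and the slope on an interval is at least the slope on any interval to its left.

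Average (\ref{window}) over all partitions $\cZ=\cA\cup\cB\cup\cC$ with a given $|\cA|$, and sum over $|\cA|=a,a+m,\cdots,a+(i-1)m$. For an integer $i\ge0$ this gives
\begin{equation}
D_\cZ(a,\,a+im]+D_\cZ(N-a-im,\,N-a]\le 2is, \label{chain}
\end{equation}
provided that both right end points $a+im$ and $N-a$ are at most $\min(N,t+m)$. We will apply (\ref{chain}) to $f\triangleq D_\cI$ and $g\triangleq D_{\cI^c}$.

\vspace{0.1in}
Third, we prove that $G(Q_\cI)\ge\ell k$. Let $\bar G(x)=x-f(x)$ be the average of $G(Q_\cX)$ over all $\cX\subset\cI$ of size $x$. Inequality (\ref{chain}) for $f$ with $a=0$ and $i=\ell$ reads
\begin{equation}
\bar G(j-r)-\bar G(r)+G(Q_\cI)\ge2\ell k.
\end{equation}
For $\cX\subset\cI$ we have $G(Q_{\cI\setminus\cX})=G(R,Q_{\cI^c},Q_\cX)\le G(Q_\cI)+G(Q_\cX)$. Averaging over $|\cX|=r$ gives $\bar G(j-r)-\bar G(r)\le G(Q_\cI)$, so $G(Q_\cI)\ge\ell k$. This proves (\ref{goal}) when $r=0$.

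\vspace{0.1in}
Fourth, we obtain the remainder term. Let $r\ge1$ and define $\theta$ by
\begin{equation}
f(j)=\ell s+r\theta,\qquad\mbox{that is,}\qquad G(Q_\cI)=\ell k+r(1-\theta). \label{theta}
\end{equation}
We have just shown that $\theta\le1$, and it remains to show that $\theta\le s/\sigma$. For this it is enough to establish one of
\begin{equation}
j\theta\le(\ell+1)s \label{optA}
\end{equation}
and
\begin{equation}
t\theta\le\ell s. \label{optB}
\end{equation}
If $\ell=0$, apply (\ref{window}) with $\cA=\cB=\emptyset$ and $\cC\supset\cI$. It gives $j\theta=D(\cI)\le D(\cC)\le s$, which is (\ref{optA}). From now on let $\ell\ge1$, and set $u\triangleq t+m-j\ge0$. Then
\begin{equation}
|\cI^c|=t+u,\qquad t-u=(\ell-1)m+r.
\end{equation}
Define $\nu\triangleq(s-r\theta)/(m-r)$. Then (\ref{optA}) is equivalent to
\begin{equation}
\ell\theta\le(\ell+1)\nu. \label{optA2}
\end{equation}

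For $\cS\subset\cI^c$ of size $t$, (\ref{Ddec}) and superadditivity give $D(\cI)+D(\cI^c\setminus\cS)-D(\cS)\le s$. Averaging over $\cS$ and using (\ref{theta}),
\begin{equation}
g(u,t]\ge(\ell-1)s+r\theta. \label{cross1}
\end{equation}
For $0\le i\le\ell-1$, let $y_i$ be the slope of $g$ on $J_i\triangleq(u+im,\,u+im+r]$. The last of these intervals ends at $t$. Add the two instances of (\ref{chain}) for $g$ with $a=u$ and with indices $i$ and $\ell-1-i$. Two of the four intervals cover $(u,t]\setminus J_i$, and the other two cover $(u,t]\setminus J_{\ell-1-i}$. Hence $2g(u,t]-r(y_i+y_{\ell-1-i})\le2(\ell-1)s$, and (\ref{cross1}) yields
\begin{equation}
y_i+y_{\ell-1-i}\ge2\theta,\qquad 0\le i\le \ell-1. \label{ypair}
\end{equation}
With $Y\triangleq y_0+\cdots+y_{\ell-2}$, which is $0$ if $\ell=1$, summing (\ref{ypair}) gives
\begin{equation}
Y+y_{\ell-1}\ge\ell\theta. \label{ysum}
\end{equation}
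Next, for $0\le i\le\ell-2$, apply (\ref{chain}) to $g$ with $a=u+im$ and intervals of length $m$. The first interval consists of $J_i$ and the $m-r$ points after it. The second consists of the $m-r$ points after $J_{\ell-2-i}$, followed by $J_{\ell-1-i}$. By convexity,
\begin{equation}
r(y_i+y_{\ell-1-i})+(m-r)(y_i+y_{\ell-2-i})\le2s.
\end{equation}
With (\ref{ypair}) this gives $y_i+y_{\ell-2-i}\le2\nu$, and summing over $i$,
\begin{equation}
Y\le(\ell-1)\nu. \label{Ynu}
\end{equation}
What is left is to control $y_{\ell-1}$. There are two cases, according to whether $\cI^c$ has at least $\ell m$ elements.

\begin{enumerate}
\item $t+u\ge\ell m$

Apply (\ref{chain}) to $g$ with $a=(t-\ell m)^+$ and $i=\ell$. This is allowed, because $a+\ell m=\max(t,\ell m)\le\min(t+u,t+m)$ and $t+u-a\le\min(t+u,t+m-r)$. Both intervals contain $(u,t]$. Their parts to the right of $t$ have total length $\ell m-t+u=m-r$ and slope at least $y_{\ell-1}$. Therefore
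\begin{equation}
2\ell s\ge 2g(u,t]+(m-r)y_{\ell-1}\overset{(\ref{cross1})}{\ge}2(\ell-1)s+2r\theta+(m-r)y_{\ell-1}.
\end{equation}
So $y_{\ell-1}\le2\nu$. Together with (\ref{ysum}) and (\ref{Ynu}), this proves (\ref{optA2}).

\item $t+u<\ell m$

Set $w\triangleq\ell m-t-u>0$, so that $m-r=w+2u$. Here $j\ge\ell m>t$ and hence $u<m$. Both $\cI$ and $\cI^c$ thus have at most $t+m$ elements, and (\ref{chain}) applies to all intervals in the domains of $f$ and $g$. Define $\lambda$ by
\begin{equation}
g(t+u)=\ell s-w\lambda. \label{lambda}
\end{equation}
Convexity gives $g(t+u)\ge g(u,t]+uy_{\ell-1}$. By (\ref{cross1}) and (\ref{ysum}),
\begin{equation}
(w+2u)\nu=s-r\theta\ge w\lambda+u(\ell\theta-Y). \label{master}
\end{equation}
We need two lower bounds on $\lambda$, one from each side of the cut.

On $\cI^c$, for $1\le i\le\ell-1$, add the instances of (\ref{chain}) with $a=0$ and with indices $i$ and $\ell-i$. Since $t+u=\ell m-w$, we obtain
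\begin{equation}
2g(t+u)+g(im-w,\,im]+g((\ell-i)m-w,\,(\ell-i)m]\le2\ell s.
\end{equation}
As $im-w=(i-1)m+r+2u$, the interval $(im-w,im]$ lies to the right of $J_{i-1}$. Hence $y_{i-1}+y_{\ell-1-i}\le2\lambda$, and summing over $i$,
\begin{equation}
Y\le(\ell-1)\lambda. \label{Ylambda}
\end{equation}

On $\cI$, let $x_i$ be the slope of $f$ on $(im,\,im+r]$ for $0\le i\le \ell$. Adding the instances of (\ref{chain}) with $a=0$ and with indices $i$ and $\ell-i$ gives $2f(j)-r(x_i+x_{\ell-i})\le2\ell s$, that is, $x_i+x_{\ell-i}\ge2\theta$. Sum over $1\le i\le\ell-1$ and use $x_0\ge0$ to get
\begin{equation}
x_0+\cdots+x_{\ell-1}\ge(\ell-1)\theta. \label{xsum}
\end{equation}
Averaging (\ref{Ddec}) over $\cS\subset\cI$, with superadditivity, gives $g(t+u)+f(j-t)-f(t)\le s$. Add to it (\ref{chain}) for $f$ with $a=j-t$ and $0\le i\le\ell-1$. With $b_i\triangleq j-t+im$ we have $t-im=b_{\ell-1-i}-w$, so the result is
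\begin{equation}
g(t+u)+f(b_i)-f(b_{\ell-1-i}-w)\le(2i+1)s.
\end{equation}
Adding this inequality for $i$ and for $\ell-1-i$, and using (\ref{lambda}),
\begin{equation}
f(b_i-w,\,b_i]+f(b_{\ell-1-i}-w,\,b_{\ell-1-i}]\le2w\lambda.
\end{equation}
As $b_i-w=im+r+u$, the slope on $(b_i-w,b_i]$ is at least $x_i$. Hence $x_i+x_{\ell-1-i}\le2\lambda$. Summing over $0\le i\le\ell-1$ and comparing with (\ref{xsum}),
\begin{equation}
\ell\lambda\ge(\ell-1)\theta. \label{lamlow}
\end{equation}

We now return to (\ref{master}). If $w\ge(\ell-1)u$, then
\begin{align}
s&\overset{(\ref{Ylambda})}{\ge} r\theta+\ell u\theta+\big(w-(\ell-1)u\big)\lambda\\
&\overset{(\ref{lamlow})}{\ge}\frac{\ell r+(\ell-1)w+(2\ell-1)u}{\ell}\,\theta=\frac{t\theta}{\ell},
\end{align}
where the last step uses $t=\ell m-w-u$ and $m=r+w+2u$. This is (\ref{optB}).

If $w<(\ell-1)u$, then $u>0$. Put $\mu=\min(\lambda,\nu)$, so that $Y\le(\ell-1)\mu$ by (\ref{Ynu}) and (\ref{Ylambda}). Then (\ref{master}) gives
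\begin{equation}
(w+2u)\nu\ge\ell u\theta+\big(w-(\ell-1)u\big)\mu\ge\ell u\theta+\big(w-(\ell-1)u\big)\nu.
\end{equation}
Rearranging and dividing by $u$ yields (\ref{optA2}).
\end{enumerate}
In every case (\ref{optA}) or (\ref{optB}) holds. This proves (\ref{goal}), and with it part (a).

\begin{remark}
The two terms of (\ref{L}) can be read as follows. Each full group of $m$ coded qudits in $\cI$ costs $k$ units of entropy. The $r$ leftover qudits cost one unit each in an MDS code. When $s>0$, the spare room in the code can be used to relieve them, and a defect of $\sigma$ is exactly what is needed to bring their cost down to zero.
\end{remark}

\begin{remark}
The lower bounds extend to approximate decoding. Suppose only that $I(R;Q_\cT)\ge2k-\epsilon$ for all $|\cT|=t+m$, where $0\le\epsilon<k\le m$. Then the left side of (\ref{Gdec}) is at least $k-\epsilon$, and the proof uses decodability only through this inequality. So the lower bounds in (\ref{rangeQ}) and (\ref{rangeR}) hold with $(k,s)$ replaced by $(k-\epsilon,s+\epsilon)$.
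\end{remark}

\section*{Appendix}
We prove parts (b) and (c) of Theorem \ref{thm}. Fix $n$, $d$ and the sub-system $\cQ$, and let $p$ be a large prime. In a code with $\kappa$ \emph{layers}, each coded qudit consists of $\kappa$ systems of dimension $p$, so $q=p^\kappa$. Call a pair $(k,H(\cQ))$ \emph{achievable} if, for some $\kappa$, it is realized for all large $p$.

The tensor product of codes with $\kappa_1$ and $\kappa_2$ layers is a code with $\kappa_1+\kappa_2$ layers. Its pair is the average of the two pairs with weights proportional to $\kappa_1,\kappa_2$, and it is isometric if both factors are. Hence rational convex combinations of achievable pairs are achievable. Each bound in (\ref{rangeQ}) and (\ref{rangeR}) is piecewise linear in $k\in[0,m]$, so for part (b) it suffices to achieve its corner points.

At $k=0$, a code is simply a fixed state. A pure product state meets the lower bounds, and the maximally mixed state meets the upper bounds. At $k=m$ we use the quantum Reed--Solomon code, which is an isometric $[[2t+k,k,t+1]]_p$ code for every integer $k\ge 1$ and prime $p\ge 2t+k$ (see \cite{Cleve_Gottesman_Lo} and \cite[Appendix]{Sun}). By part (a) it meets all four bounds.

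\vspace{0.1in}
Consider the upper bounds. They are linear in $k$, except for $U_R(j)$ with $t<j<t+m$. In that case $U_R(j)=k+j-2(k-u)^+$ with $u=t+m-j$, which has a corner at $(u,u+j)$. To achieve it, place a $[[2t+u,u,d]]_p$ MDS code on $\cI^c$ and $t$ positions of $\cI$, and make the other $j-t$ qudits of $\cI$ maximally mixed. Then $H(R,Q_\cI)=(u+t)+(j-t)=u+j$.

\vspace{0.1in}
Consider next the lower bounds. Our codes will be isometric, so $H(R,Q_\cI)=H(Q_{\cI^c})$ for all $\cI$, and $H(Q_\cI)=k+H(Q_{\cI^c})$ when $j>t+m$. It is therefore enough to treat $\cQ=Q_\cI$ with $1\le j\le t+m$. The only remaining corner of (\ref{L}) is
\begin{equation}
k=m-\sigma,\qquad H(Q_\cI)=\ell k. \label{corner}
\end{equation}
Choose
\begin{equation}
(z,\kappa)=\begin{cases}(m-r,\ \ell+1), & \mbox{if } \sigma=j/(\ell+1),\\ (\ell m-t,\ \ell), & \mbox{otherwise}.\end{cases} \label{zk}
\end{equation}
In both cases $z/\kappa=m-\sigma$. Moreover $1\le z\le m-r$, because $\sigma\le j/(\ell+1)<m$ and $j\le t+m$.

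Assign distinct elements of $\mathbb{F}_p$ to the $n$ positions. On a given set of positions, let $\mathrm{RS}(a)$ be the code of evaluations of polynomials of degree less than $a$, which is $\{0\}$ for $a\le0$. Its restriction to any $x$ of these positions has dimension $\min(a^+,x)$. Place the following nested pairs on separate layers:
\begin{align}
\mbox{on } \cI:&\quad \mathrm{RS}(im-z)\subset\mathrm{RS}(im), && i=1,\cdots,\ell, \label{inner}\\
\mbox{on } \cI^c:&\quad \mathrm{RS}(t-im)\subset\mathrm{RS}(t-im+z), && i=0,\cdots,\ell. \label{outer}
\end{align}
In the second case of (\ref{zk}), the pair $i=\ell$ in (\ref{outer}) is zero and is dropped. So $\kappa$ layers suffice in both cases, and any unused layer is set to zero. Let $C_2\subset C_1\subset(\mathbb{F}_p^\kappa)^n$ be the direct sums of the smaller and of the larger codes. For $\cX\subset[n]$, define
\begin{equation}
\alpha(\cX)\triangleq\dim C_1|_\cX-\dim C_2|_\cX, \label{alpha}
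\end{equation}
where $|_\cX$ denotes restriction to the positions in $\cX$. If $\cX$ has $a$ elements in $\cI$ and $b$ elements in $\cI^c$, then $\alpha(\cX)=\alpha_1(a)+\alpha_2(b)$, where, counting integer points,
\begin{align}
\alpha_1(a)&=\sum_{i=1}^{\ell}\big|(0,a]\cap(im-z,\,im]\big|,\\
\alpha_2(b)&=\sum_{i=0}^{\ell}\big|(0,b]\cap(t-im,\,t-im+z]\big|.
\end{align}

The degrees are staggered so that changes in these two counts cancel. Let $P=\bigcup_{i\in\mathbb{Z}}(im-z,im]$. Define $\pi:\mathbb{Z}\to\mathbb{Z}$ by $\pi(0)=0$, with $\pi(x)-\pi(x-1)$ equal to $1$ for $x\in P$ and to $0$ otherwise. Then $\pi(x+m)=\pi(x)+z$. Since $z\le m-r$, the intervals of $P$ that meet $(-m,j]$ are exactly those with $0\le i\le\ell$. Also, $b\in(t-im,t-im+z]$ if and only if $t+1-b\in(im-z,im]$. With $\beta\triangleq\alpha_2(t)$, it follows that
\begin{align}
\alpha_1(a)&=\pi(a), && 0\le a\le j,\\
\alpha_2(b)&=\beta-\pi(t-b), && 0\le b\le n-j,\ \ -m\le t-b\le j.
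\end{align}
A set of size $t$ has $t-b=a$, and a set of size $t+m$ has $t-b=a-m$. Therefore
\begin{equation}
\alpha(\cS)=\beta,\qquad\alpha(\cS^c)=\beta+z,\qquad\mbox{for all } |\cS|=t. \label{align}
\end{equation}

By Lemma \ref{sub} below, the CSS space of $C_2\subset C_1$ contains a code of dimension $p^z$ that corrects any $t$ erasures. This code has $k=z/\kappa=m-\sigma$. The CSS space is the tensor product of a subspace on $Q_\cI$ and a subspace on $Q_{\cI^c}$, and by (\ref{inner}) the first has dimension $p^{\ell z}$. Hence $H(Q_\cI)\le\ell z/\kappa=\ell k$, with equality by part (a). This achieves (\ref{corner}) and proves part (b).

\vspace{0.1in}
Finally, we prove part (c). The lower bounds were attained above by isometric codes. For an isometric code the joint state is pure, so $H(\cQ)\le\min(|\cQ|,k+n-|\cQ|)$. To attain this, choose $\kappa$ such that $\kappa k$ and $M=\kappa(k+n)/2$ are integers. Take the uniform superposition of the words of a Reed--Solomon code of length $2M$ and dimension $M$ over $\mathbb{F}_p$, as in \cite{Helwig_Cui}. Any $M$ symbols are uniformly distributed and the other $M$ determine the word, so any $M$ of the $2M$ systems are maximally mixed.

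Give $\kappa k$ of these systems to $R$ and $\kappa$ to each $Q_i$. Then $H(\cQ)=\min(|\cQ|,k+n-|\cQ|)$ for all $\cQ$. Since $R$ is maximally mixed, this pure state arises from an isometric encoder. Since $k+t\le(k+n)/2$, we have $I(R;Q_\cS)=0$ and thus $I(R;Q_{\cS^c})=2k$ for all $|\cS|=t$. So the encoder is an $[[n,k,d]]_{p^\kappa}$ code. Intermediate values follow from tensor products, which completes the proof of Theorem \ref{thm}.

\subsection*{An Erasure Correcting Subspace of a CSS Space}
For linear codes $C_2\subset C_1\subset(\mathbb{F}_p^\kappa)^n$, the CSS space is the span of the vectors $\sum_{{\bf c}\in C_2}\ket{{\bf v}+{\bf c}}$ with ${\bf v}\in C_1$. The following lemma combines the CSS construction with a standard generic choice of subspaces.

\begin{lemma}\label{sub}
Define $\alpha$ by (\ref{alpha}), and suppose that (\ref{align}) holds for integers $\beta\ge0$ and $z\ge1$. If $p>\binom{n}{t}(2\beta+z)$, then the CSS space has a subspace of dimension $p^z$ that corrects any $t$ erasures.
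\end{lemma}

\begin{proof}
Restriction defines a surjective linear map $\phi_\cX:C_1\to C_1|_\cX/C_2|_\cX$ onto a space of dimension $\alpha(\cX)$. We seek ${\bf v}_1,\cdots,{\bf v}_{\beta+z}\in C_1$ such that, for every $\cS$ of size $t$,
\begin{enumerate}
\item $\phi_\cS({\bf v}_1),\cdots,\phi_\cS({\bf v}_\beta)$ is a basis of $C_1|_\cS/C_2|_\cS$;
\item $\phi_{\cS^c}({\bf v}_1),\cdots,\phi_{\cS^c}({\bf v}_{\beta+z})$ is a basis of $C_1|_{\cS^c}/C_2|_{\cS^c}$.
\end{enumerate}
Each condition asks that a determinant not vanish. By surjectivity, this determinant is a non-zero polynomial in the coordinates of the ${\bf v}_i$ with respect to a basis of $C_1$. The product of all the determinants has degree $\binom nt(2\beta+z)<p$, so it is non-zero at some point. Hence such vectors exist.

Let $C=C_2+\mathrm{span}({\bf v}_1,\cdots,{\bf v}_\beta)$. For ${\bf a}\in\mathbb{F}_p^z$, encode $\ket{\bf a}$ as
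\begin{equation}
\ket{\psi_{\bf a}}=\frac{1}{\sqrt{|C|}}\sum_{{\bf c}\in C}\ket{a_1{\bf v}_{\beta+1}+\cdots+a_z{\bf v}_{\beta+z}+{\bf c}}.
\end{equation}
These vectors lie in the CSS space because $C_2\subset C\subset C_1$. Fix $\cS$ of size $t$. By the second condition, the symbols on $\cS^c$ determine ${\bf a}$. So the vectors are orthonormal, and $\mathrm{Tr}_{\cS^c}\ket{\psi_{\bf a}}\bra{\psi_{{\bf a}'}}=0$ for ${\bf a}\ne{\bf a}'$.

By the first condition, $C|_\cS=C_1|_\cS$, so every coset of $C$ in $C_1$ contains a word that vanishes on $\cS$. Thus $\ket{\psi_{\bf a}}$ is obtained from $\ket{\psi_{\bf 0}}$ by a shift acting only on $Q_{\cS^c}$, and its marginal on $Q_\cS$ does not depend on ${\bf a}$.

Consequently $R$ and $Q_\cS$ are in a product state. As the joint state is pure, $I(R;Q_{\cS^c})=2H(R)$, and the erasure of $Q_\cS$ is correctable \cite{Schumacher_Nielsen}.
\end{proof}

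\end{document}
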